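\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hilbertian MCP-spaces admit Jacobi determinants]
{Hilbertian spaces with the measure contraction property\\ admit Jacobi determinants}
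\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, along almost every geodesic of an essentially non-branching and infinitesimally Hilbertian $\MCP(K,N)$-space, the distortion of the measure is a Gram determinant of order at most $N$, of the form known from Riemannian and sub-Riemannian Jacobi fields. Nothing is assumed about densities or tangents. As an application, such a space is rectifiable and has constant dimension if $N\le4$, or if $N<5$ and it has a Cheeger chart of dimension at most two. The Heisenberg group shows that the second bound is sharp. We also prove that the logarithm map at almost every point has locally bounded variation.
\end{abstract}
\maketitle

\section{Introduction}

A metric measure space $(X,d,\mm)$ has the \emph{measure contraction property} $\MCP(K,N)$ if contracting a set towards a point along geodesics decreases its measure no faster than in the model space of Ricci curvature $K$ and dimension $N$. The notion is due to Ohta \cite{Oh} and Sturm \cite{St}, and we use Ohta's version. Unlike the curvature-dimension condition, it holds in many sub-Riemannian spaces. The basic example is the Heisenberg group, which satisfies $\MCP(0,N)$ exactly when $N\ge5$ \cite{Ju} and is purely unrectifiable.

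In smooth spaces one studies the property through Jacobi fields. They express the distortion of the measure along a geodesic as the determinant of a controllability Gramian. This formula underlies the computation of the geodesic dimension \cite{ABR,Ri}, the sub-Riemannian interpolation inequalities \cite{BR}, and the model coefficients of \cite{BMR}. The synthetic condition, on the other hand, is a single scalar inequality, and it comes with neither a Bochner formula nor a splitting theorem. Does it still force the distortion to be a determinant? To make the question precise we use the following quantity.

\begin{definition}
Let $X$ be an essentially non-branching $\MCP(K,N)$-space and $0<s<t<1$. The \emph{two-point Jacobian} $J_\gamma(s,t)$ is the Jacobian, with respect to $\mm\otimes\mm$, of the map $(\gamma_0,\gamma_1)\mapsto(\gamma_s,\gamma_t)$. Here $\gamma:[0,1]\to X$ is the geodesic joining $\gamma_0$ to $\gamma_1$, which is unique for $\mm\otimes\mm$-a.e.\ pair of endpoints.
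\end{definition}

Little is known about the structure of abstract MCP-spaces. RCD-spaces are rectifiable \cite{MN} and have constant dimension \cite{BS}, whereas the dimension of an $\MCP(0,3)$-space can vary \cite{KR}. Magnabosco, Mondino and Rossi \cite{MMR} took up the long-standing rectifiability problem and solved it for $\MCP(K,N)$-spaces with unique tangents and finite upper $N$-density. Li \cite{Li} recently removed the assumption on tangents. Both results concern the non-collapsed case, in which $\mm$ has dimension $N$. In this paper we answer the question above for essentially non-branching, infinitesimally Hilbertian spaces, whether collapsed or not and whether rectifiable or not.

\begin{theorem}\label{thm:jacobi}
Let $(X,d,\mm)$ be an essentially non-branching, infinitesimally Hilbertian $\MCP(K,N)$-space, $1<N<\infty$. For almost every geodesic $\gamma$ and every compact interval $I\subset(0,1)$ there are an integer $D\le N$, bounded measurable vector fields $\phi_1,\dots,\phi_D$ along $\gamma|_I$, and positive Lipschitz functions $w_\pm$ on $I$, such that
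\begin{equation}\label{eq:main}
J_\gamma(s,t)=w_-(s)\,w_+(t)\det S(s,t),\qquad S(s,t):=\int_s^tG(\tau)\ud\tau,\qquad G:=(\phi_i\cdot\phi_j)_{i,j},
\end{equation}
for $s<t$ in $I$. The field $\phi_1$ is a smooth positive multiple of $\dot\gamma$, the other fields are orthogonal to $\dot\gamma$, and there is a constant $C$ such that for a.e.\ $s<t$ in $I$
\begin{equation}\label{eq:chr}
\tr\big(S(s,t)^{-1}G(s)\big)\le\frac N{t-s}+C,\qquad \tr\big(S(s,t)^{-1}G(t)\big)\le\frac N{t-s}+C .
\end{equation}
\end{theorem}

Here $X$ is \emph{infinitesimally Hilbertian} if $W^{1,2}(X)$ is a Hilbert space \cite{Gi}, and ``almost every geodesic'' refers to $\mm\otimes\mm$ on the endpoints. The vector fields take values in Cheeger's tangent spaces $T_xX$, whose dimension we denote by $n(x)$; see Section \ref{sec:charts}.

\begin{remark}
On a Riemannian manifold $D=n$, and the $\phi_i$ are the frame dual to a Lagrangian frame of Jacobi fields. In the Heisenberg group $n=2$, $D=3$, and $J_\gamma(s,t)$ is comparable to $(t-s)^5$. Thus $D$ plays the role of the topological dimension of a sub-Riemannian manifold, although $X$ is not assumed to be a manifold.
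\end{remark}

Since $D$ is an integer, Theorem \ref{thm:jacobi} leads to gap phenomena. We say that $X$ is \emph{$n$-rectifiable} if $\mm\ll\mathcal H^n$ and $\mm$ is concentrated on countably many Lipschitz images of subsets of $\R^n$.

\begin{corollary}\label{cor:rect}
Let $X$ be as in Theorem \ref{thm:jacobi}. Suppose that
\begin{itemize}
\item[(a)] $N\le4$, or
\item[(b)] $N<5$ and $\mm(\{x:n(x)\le2\})>0$.
\end{itemize}
Then $n(x)$ is a.e.\ equal to a constant $n$, and $X$ is $n$-rectifiable.
\end{corollary}

The Heisenberg group is essentially non-branching, infinitesimally Hilbertian and has $n=2$. So (b) is sharp: within this class, the least $N$ for which a space of Cheeger dimension two can be unrectifiable is exactly $5$. We expect that $N<5$ suffices in every Cheeger dimension, but we have not proved this. The case $4<N<5$ with all charts of dimension at least three remains open; see Remark \ref{rmk:open}.

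The starting point of the proof is a second-order regularity statement for the distance. Put $c:=d^2/2$ and let $\omega(x,y):=-\nabla_xc(x,y)\in T_xX$ be the logarithm map.

\begin{theorem}\label{thm:BV}
Let $X$ be as in Theorem \ref{thm:jacobi}. For a.e.\ $x$ the map $\omega(x,\cdot):X\to T_xX$ has locally bounded variation.
\end{theorem}

This yields a mixed derivative of $c$, which describes perturbations of a geodesic inside small metric balls. Already in the Heisenberg group, nearby geodesics do not stay in such balls. We therefore explore the neighbourhood of $\gamma$ with a diffusion of small variance that is attracted to a point of $\gamma$. Its fluctuations solve a linear equation in the limit, and the triangle inequality forces this equation to be finite dimensional. The diffusion is a pathwise form of the conjugated heat semigroup of Davies \cite{Da}, used together with Laplacian comparison as in Cheeger--Yau \cite{CY}. The mean excess estimates follow an idea of Colding--Naber \cite{CN}.

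\section{Preliminaries}

Throughout, $X$ is as in Theorem \ref{thm:jacobi}: it is complete and separable, is not a point, and $\mm$ has full support. We may assume $K\le0$. Then $X$ is proper, geodesic and locally uniformly doubling \cite{Oh}. Each point is joined to a.e.\ other point by a unique geodesic \cite{CM17}, and a local $(1,1)$-Poincar\'e inequality holds \cite{vR}. Norms of matrices are Hilbert--Schmidt norms.

\subsection{Random geodesics and the Laplacian of the distance}
By \cite[Corollary 4.17]{CM20}, for every $p\in X$
\begin{equation}\label{eq:lap}
\Delta c(\cdot,p)=a(\cdot,p)\,\mm-\nu_p,\qquad a(x,p)\le N+C\,d(x,p),
\end{equation}
where $\nu_p\ge0$ is singular. In polar coordinates $\mm=\int h_\theta(\rho)\ud\rho\ud q(\theta)$ about $p$ one has $a=1+\rho(\log h_\theta)'$. Testing with a cutoff shows that $|\Delta c(\cdot,p)|$ is bounded on bounded sets, locally uniformly in $p$.

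Fix disjoint closed balls $V_0,V_1$, and let $\gamma$ be the geodesic joining independent, uniformly distributed points of $V_0$ and $V_1$. It suffices to prove Theorem \ref{thm:jacobi} for this random geodesic. Constants $C$ may depend on $X,V_0,V_1$ and, locally uniformly, on the distinct times fixed in a statement. They never depend on the small parameter $r$. Every statement has a time-reversed version.

By the measure contraction property, the law of $\gamma_t$ is at most $C\mm$ for all $t\in[0,1]$, and for $s\ne t$ the law of $(\gamma_s,\gamma_t)$ has a bounded density $\varrho_{s,t}$. Contraction towards a point is essentially injective, so $J(s,t):=J_\gamma(s,t)=\varrho_{0,1}(\gamma_0,\gamma_1)/\varrho_{s,t}(\gamma_s,\gamma_t)$. Set
\[
\Lambda(s,t):=\frac{a(\gamma_s,\gamma_t)}{|t-s|}\le\frac N{|t-s|}+C .
\]
Computing in polar coordinates about $\gamma_t$ and about $\gamma_s$, we get for fixed $s<s'<t<t'$, almost surely,
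\begin{equation}\label{eq:dJ}
\log\frac{J(s,t)}{J(s',t)}=\int_s^{s'}\Lambda(\tau,t)\ud\tau,\qquad
\log\frac{J(s,t')}{J(s,t)}=\int_t^{t'}\Lambda(\tau,s)\ud\tau .
\end{equation}
For $s<t<\sigma$ we define the \emph{excess}
\[
\ex_{s,t,\sigma}(x,y,p):=\frac{c(x,y)}{t-s}+\frac{c(y,p)}{\sigma-t}-\frac{c(x,p)}{\sigma-s}\ \ge0 .
\]
It vanishes at $(\gamma_s,\gamma_t,\gamma_\sigma)$, and its Laplacian in the middle variable is locally bounded above.

\subsection{Elliptic estimates}
Let $r$ be small, and let $F$ be a locally Lipschitz function whose Laplacian is a measure. For a measure $\mu\ge0$ put
\[
[F]_{x,r}:=\frac1{r^2}\fint_{B(x,4r)}|F-F(x)|\ud\mm+\frac{|\Delta F|(B(x,4r))}{\mm(B(x,4r))},\qquad
\mathcal I_r\mu(x):=\frac1{r^2}\int_0^{32r}\frac{\mu(B(x,\rho))}{\mm(B(x,\rho))}\,\rho\ud\rho .
\]
We use two standard consequences of doubling and the Poincar\'e inequality.
\begin{itemize}
\item[(E1)] If $F\ge0$ and $\Delta F\le\mu$ on $B(x,16r)$, then $[F]_{x,r}\le Cr^{-2}F(x)+C\,\mathcal I_r\mu(x)$.
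\item[(E2)] Let $[F]_{x,r}\le L$. Write $F-F(x)=h+g$ on $B(x,4r)$, with $h$ harmonic and $g\in W^{1,2}_0$. Then $\int_{\{|g|\le k\}}|\nabla g|^2\le k\,|\Delta F|(B(x,4r))$ for all $k>0$. On $B(x,2r)$ we have $|h|\le CLr^2$, and the averaged $L^{2+\epsilon_0}$-norm of $\nabla h$ and $L^{1+\epsilon_0}$-norm of $\nabla g$ are at most $CLr$. Here $\epsilon_0>0$ is a constant.
\end{itemize}
Estimate (E1) follows from the Riesz decomposition, the Green function bounds of \cite{BM} and the weak Harnack inequality \cite{BB}. In (E2), the first bound comes from testing with a truncation of $g$. Together with the Sobolev inequality it controls $g$ and $\nabla g$, as in \cite{BG}. The bounds on $h$ come from Moser's estimate and Gehring's lemma \cite{BB}.

For $0<s<t<\sigma<1$, let $\cK$ be the compact set of all pairs $(\tilde\gamma_\tau,\tilde\gamma_\sigma)$, where $\tau\in[s,t]$ and $\tilde\gamma$ is any geodesic from $V_0$ to $V_1$. Let $\cK^\epsilon$ be its $\epsilon$-neighbourhood, and write $\cK_p:=\{x:(x,p)\in\cK\}$, and likewise $\cK^\epsilon_p$. Applying (E1) to $\ex_{0,\tau,\sigma}(\tilde\gamma_0,\cdot,p)$ gives $|\Delta c(\cdot,p)|(B(x,r))\le C\mm(B(x,r))$ for $(x,p)\in\cK$. Therefore
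\begin{equation}\label{eq:K}
\nu_p(\cK_p)=0,\qquad |a|\le C\ \text{ a.e.\ on }\cK .
\end{equation}
In particular $\Lambda$ is locally bounded off the diagonal of $(0,1)^2$. By \eqref{eq:dJ} we may, and do, take $\log J$ to be locally Lipschitz on $\{0<s<t<1\}$.

\subsection{Cheeger charts}\label{sec:charts}
By Cheeger's theorem \cite{Ch}, almost all of $X$ is partitioned into charts $(U,\varphi)$, $\varphi:X\to\R^n$, $n\le\bar n$, in which locally Lipschitz functions are a.e.\ differentiable. By \cite{Ke}, the components of $\varphi$ can be taken of the form $c(\cdot,p)$. For $x\in U$ let $\Gamma(x)$ be the Gram matrix of the $\nabla\varphi_i(x)$, and set
\[
\eta_x(y):=\Gamma(x)^{-1/2}\big(\varphi(y)-\varphi(x)\big).
\]
The orthonormal frame $\Gamma^{-1/2}\nabla\varphi$ identifies $T_xX$ with $\R^{n(x)}\subset\R^{\bar n}$. Differentiability of $f$ at $x$ then means that $f(y)-f(x)=\nabla f(x)\cdot\eta_x(y)+o(d(x,y))$. Almost every point $x$ is \emph{regular}, meaning that as $r\to0$:
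\begin{itemize}
\item[(C1)] $\fint_{B(x,r)}|\nabla(z\cdot\eta_x)-z|^2\to0$ for $z\in T_xX$, and $|\Delta\eta_x|(B(x,r))=O(\mm(B(x,r)))$;
\item[(C2)] $|\eta_x|\le(1+o(1))r$ on $B(x,r)$;
\item[(C3)] for $z\in T_xX$ and $\rho>0$, the ball $B(x,(|z|+2\rho)r)$ eventually contains a ball of radius $\rho r$ on which $|\eta_x/r-z|\le2\rho$.
\end{itemize}
Property (C1) is Lebesgue differentiation. The other two hold because at a.e.\ point every blow-up of $\eta_x$ is a submetry onto $T_xX$ \cite[Theorem 1.12]{CKS}.

The velocity $\dot\gamma_t:=\frac{\mathrm d}{\mathrm d\tau}|_{\tau=t}\,\eta_{\gamma_t}(\gamma_\tau)$ exists for a.e.\ $t$, and its norm is at most $d(\gamma_0,\gamma_1)$ by (C2). Differentiating $c(\gamma_s,\gamma_t)$ in $s$ gives equality in the Cauchy--Schwarz inequality. Hence for a.e.\ $s,t$
\begin{equation}\label{eq:vel}
\omega(\gamma_s,\gamma_t)=(t-s)\dot\gamma_s .
\end{equation}

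\begin{lemma}\label{lem:blow}
Let $x$ be regular, $r\to0$, and $\bar\eta:=\eta_x/r$. Let $F=F_r$ be functions with $[F]_{x,r}$ bounded. Let $\xi=\xi_r\in T_xX$ be bounded, and let $Q=Q_r$ be bounded symmetric operators on $T_xX$. Suppose that
\[
r^{-2}(F-F(x))-\xi\cdot\bar\eta-\tfrac12Q\bar\eta\cdot\bar\eta\to0
\]
in normalized measure on $B(x,2r)$. Then $\fint_{B(x,r)}|\nabla F/r-\xi-Q\bar\eta|\to0$. If moreover $Q$ is fixed and $|\Delta F-\kappa\mm|(B(x,r))=o(\mm(B(x,r)))$, then $\kappa=\tr Q$.
\end{lemma}
\begin{proof}
Let $P:=r\,\xi\cdot\eta_x+\frac12Q\eta_x\cdot\eta_x$ and $\tilde F:=F-F(x)-P$. By (C1), $\nabla P=r(\xi+Q\bar\eta)+o(r)$ in mean, and $\Delta P-(\tr Q)\mm$ has mass $o(\mm(B(x,4r)))$ on $B(x,4r)$. By (E2), $\nabla\tilde F/r$ is bounded in averaged $L^{1+\epsilon_0}(B(x,2r))$. Test $\Delta\tilde F$ with a cutoff times the truncation of $\tilde F$ at height $\epsilon r^2$. This gives
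\[
\fint_{B(x,r)}|\nabla\tilde F|^2\1_{\{|\tilde F|<\epsilon r^2\}}\le C\epsilon r^2 .
\]
Since $\tilde F/r^2\to0$ in measure, $\nabla\tilde F/r\to0$ in measure, and hence in mean. Testing $\Delta\tilde F$ with a cutoff supported in $B(x,r)$ now gives the last claim.
\end{proof}

We apply the lemma, in its $\epsilon$--$\delta$ form, at random points $x$ whose law does not depend on $r$. It then holds with tightness and convergence in probability in place of boundedness and convergence.

\subsection{Brownian motion}
The Cheeger energy is a regular, strongly local, conservative Dirichlet form. Fix $s<t$, and let $\mathbb P_x$ be the law of the diffusion $(Z_\tau)_{\tau\in[s,t]}$ with generator $\frac{r^2}2\Delta$ and $Z_s=x$. For a smooth measure $\mu$ in the sense of \cite{FOT}, let $A^\mu$ be its additive functional, normalized by $\mathrm dA^{g\mm}=g(Z)\ud\tau$. The measures $|\Delta c(\cdot,p)|$ are smooth. We need the following facts \cite[Chapter 5]{FOT}.
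\begin{itemize}
\item[(B1)] There is a standard Brownian motion $W$ in $\R^{\bar n}$ such that, for each $f=c(\cdot,p)$ and a.e.\ starting point,
\[
\mathrm df(Z)=r\,\nabla f(Z)\cdot\mathrm dW+\tfrac{r^2}2\ud A^{\Delta f}.
\]
\item[(B2)] The measure $\mathbb P_\mm=\int\mathbb P_x\ud\mm(x)$ and the functionals $A^\mu$ are invariant under time reversal.
\item[(B3)] If $\mathbb Q\ll\mathbb P_\mm$ has all time marginals at most $C\mm$, then $\int A^\mu_t\ud\mathbb Q\le C\mu(X)$ for every smooth $\mu\ge0$.
\end{itemize}
Statement (B1) is Fukushima's decomposition. One obtains $W$ by integrating $r^{-1}\Gamma^{-1/2}$ against the martingale parts of the charts, and adding independent noise in the unused coordinates. For (B3) one may assume that $\mu$ has finite energy. Then $A^\mu$ is an a.s.\ limit of functionals $A^{g_k\mm}$ with $g_k\ge0$ and $\int g_k\ud\mm\le\mu(X)$ \cite[proof of Theorem 5.1.1]{FOT}, and Fatou's lemma applies. Objects that depend on parameters are always taken jointly measurable.

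\section{The mixed derivative via excess functions}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
Let $x,y$ lie in a fixed ball $O$, and let $z$ be a midpoint between them. The function $F(x',y'):=\ex_{0,1/2,1}(x',z,y')$ is non-negative and vanishes at $(x,y)$. Put $\mu_p:=C\mm+|\Delta c(\cdot,p)|$. Then $\Delta_{x'}F\le\mu_{y'}$ and $\Delta_{y'}F\le\mu_{x'}$. Averaging over $x'\in B(x,r)$ and $y'\in B(y,r)$, we get from (E1)
\[
\fint F(x',y)\ud x'\le Cr^2\mathcal I_r\mu_y(x),\qquad
\fint F(x',y')\ud y'\le CF(x',y)+Cr^2\mathcal I_r\mu_{x'}(y).
\]
The cross difference $\Box c:=c(x',y')-c(x',y)-c(x,y')+c(x,y)$ equals $F(x',y)+F(x,y')-F(x',y')$. By doubling, $\int_O\mathcal I_r\mu_p\ud\mm\le C$. Hence
\[
\int_O\int_O\fint\fint|\Box c|\ud x'\ud y'\ud y\ud x\le Cr^2 .
\]
By Fatou's lemma, for a.e.\ regular $x$ the inner triple integral is $O(r^2)$ along a sequence $r\to0$. For such $x$ define
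\[
\omega_r(y):=-\Big(\fint_{B(x,r)}\eta_x\otimes\eta_x\Big)^{-1}\fint_{B(x,r)}\big(c(x',y)-c(x,y)\big)\,\eta_x(x')\ud x' .
\]
The inverse is $O(r^{-2})$ by (C3). So $\omega_r\to\omega(x,\cdot)$ boundedly a.e.\ on $O$, and
\[
\int_O\fint_{B(y,r)}|\omega_r(y')-\omega_r(y)|\ud y'\ud y=O(r).
\]
The discrete convolutions of $\omega_r$ at scale $r/10$ are therefore Lipschitz maps that converge to $\omega(x,\cdot)$ in $L^1_{\rm loc}(O)$, with slopes bounded in $L^1_{\rm loc}(O)$.
\end{proof}

By the Poincar\'e inequality, a BV map agrees with a Lipschitz map outside a set of arbitrarily small measure. Cheeger's theorem thus gives, for a.e.\ $(x,y)$, a linear map $M(x,y):T_yX\to T_xX$ such that
\begin{equation}\label{eq:M}
r^{-1}\big(\omega(x,\cdot)-\omega(x,y)-M(x,y)\eta_y\big)\to0\quad\text{in normalized measure on }B(y,r).
\end{equation}
Along the random geodesic we write $M(\tau,\sigma):=M(\gamma_\tau,\gamma_\sigma)/|\sigma-\tau|$. For a.e.\ $\tau<\sigma$,
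\begin{equation}\label{eq:long}
M(\tau,\sigma)^T\dot\gamma_\tau=\frac{\dot\gamma_\sigma}{\sigma-\tau},\qquad M(\tau,\sigma)\dot\gamma_\sigma=\frac{\dot\gamma_\tau}{\sigma-\tau}.
\end{equation}
The first identity follows by differentiating $|\omega(x,y)|^2=2c(x,y)$ in $y$. For the second, differentiate the Lipschitz approximations of $\omega(\gamma_\tau,\cdot)$ along $\gamma$ and use \eqref{eq:vel}.

\medskip
Now fix $0<s<t<\sigma<1$ and $R>0$. Put $p:=\gamma_\sigma$. Let $p'$ be uniformly distributed in $B(p,Rr)$ and, given $p$, independent of everything else. Write
\[
\bar\eta:=\eta_p(p')/r,\qquad H:=c(\cdot,p')-c(\cdot,p),\qquad e^q(\tau,x):=\ex_{0,\tau,\sigma}(\gamma_0,x,q).
\]
Since $a\in L^1_{\rm loc}(X\times X)$, the absolutely continuous part of $\Delta H$ tends to zero in mean. The singular parts are controlled by \eqref{eq:K}. Thus
\begin{equation}\label{eq:dH}
\lim_{\epsilon\to0}\limsup_{r\to0}\int\fint_{B(p,Rr)}|\Delta H|(\cK^\epsilon_p)\ud p'\ud p=0 .
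\end{equation}
A family of random curves $Z=Z^r:[s,t]\to X$, coupled with $\gamma$, is called \emph{admissible} if the following two conditions hold. First, $\sup_\tau d(Z_\tau,\gamma_\tau)\to0$ in probability. Second, after restriction to events of probability tending to one, the law of $(Z_\tau,p)$ is at most $C\mm\otimes\mm$ for every $\tau$. The geodesic itself is admissible. By Lusin's theorem, for every Borel function $f$,
\begin{equation}\label{eq:lusin}
f(Z_\tau,p)-f(\gamma_\tau,p)\to0\quad\text{in probability.}
\end{equation}

\begin{lemma}\label{lem:L2}
Almost surely $M(\cdot,\sigma)\in L^2(s,t)$. If $Z$ is admissible and $L\ge1$, then in probability
\[
\int_s^t\Big|\frac{\nabla H(Z_\tau)}{r(\sigma-\tau)}+M(\tau,\sigma)\bar\eta\Big|^2\,\1\big\{e^p(\tau,Z_\tau)\le Lr^2,\ e^{p'}(\tau,Z_\tau)\le Lr^2\big\}\ud\tau\to0 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:M} and \eqref{eq:lusin}, the integrand tends to zero in measure, even without the indicator. Differentiating $c(\gamma_\tau,p')/(\sigma-\tau)$ in $\tau$ and using \eqref{eq:vel} gives
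\begin{equation}\label{eq:exint}
\frac12\int_s^t\frac{|\nabla H(\gamma_\tau)|^2}{(\sigma-\tau)^2}\ud\tau=\ex_{s,t,\sigma}(\gamma_s,\gamma_t,p')\le e^{p'}(t,\gamma_t)\le\ex_{t,\sigma,1}(\gamma_t,p',\gamma_1).
\end{equation}
Both inequalities express the non-negativity of an excess. By (E1), the mean of the last term over $p'$ is at most $Cr^2$. Truncating to $\{|M|\le k\}$, letting $r\to0$ and using (C3), we obtain a bound on $\int|M|^2\1_{\{|M|\le k\}}$ that is independent of $k$. This proves the first claim.

It remains to rule out concentration of $|\nabla H|^2$. We have $H/(\sigma-\tau)=e^{p'}(\tau,\cdot)-e^p(\tau,\cdot)+{\rm const}$. So by (E1), whenever the indicator equals one, $Z_\tau$ belongs to $\mathcal T:=\{x:[H]_{x,r}\le CL\}$. Let $\{x_i\}$ be a maximal $r$-separated subset of $\mathcal T\cap\cK_p^\epsilon$, and decompose $H-H(x_i)=h+g$ as in (E2). On $\mathcal T\cap B(x_i,r)$ we have $|H-H(x_i)|\le CLr^2$, and hence $|g|\le CLr^2$. Moreover
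\[
|\nabla H|^2\1_{\{|\nabla H|>kr\}}\le4|\nabla h|^2\1_{\{|\nabla h|>kr/2\}}+4|\nabla g|^2 .
\]
Applying (E2) and summing over $i$, we find for small $r$
\[
r^{-2}\int_{\mathcal T\cap\cK^\epsilon_p}|\nabla H|^2\1_{\{|\nabla H|>kr\}}\ud\mm\le C_L\big(k^{-\epsilon_0}+|\Delta H|(\cK_p^{2\epsilon})\big).
\]
With probability tending to one, $Z$ stays in $\cK_p^\epsilon$. The density bound and \eqref{eq:dH} now give the required uniform integrability.
\end{proof}

\begin{proposition}\label{prop:trace}
In probability,
\begin{equation}\label{eq:quad}
r^{-2}\ex_{s,t,\sigma}(\gamma_s,\gamma_t,p')-\frac12\int_s^t|M(\tau,\sigma)\bar\eta|^2\ud\tau\to0 .
\end{equation}
For fixed $0<s<t<\sigma<1$ and $0<\tau<\alpha<\beta<1$, almost surely $M(\sigma,s)=M(s,\sigma)^T$ and
\begin{equation}\label{eq:trace}
\Lambda(\sigma,t)-\Lambda(\sigma,s)=\int_s^t|M(\cdot,\sigma)|^2,\qquad
\Lambda(\tau,\alpha)-\Lambda(\tau,\beta)=\int_\alpha^\beta|M(\tau,\cdot)|^2 .
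\end{equation}
In particular, by \eqref{eq:K}, both integrals are at most $C$.
\end{proposition}
\begin{proof}
The function $\tau\mapsto e^{p'}(\tau,\gamma_\tau)$ is non-decreasing, and $r^{-2}e^{p'}(t,\gamma_t)$ is tight by \eqref{eq:exint}. So \eqref{eq:quad} follows from \eqref{eq:exint} and Lemma \ref{lem:L2} with $Z=\gamma$. Almost surely $p$ is regular and is a Lebesgue point of the Laplacian of $\ex_{s,t,\sigma}(\gamma_s,\gamma_t,\cdot)$. Lemma \ref{lem:blow} then gives the first identity in \eqref{eq:trace}.

Let $x:=\gamma_s$, and take independent uniform points $x',x''\in B(x,r)$ and $p',p''\in B(p,r)$. As in the previous proof, $[H]_{x,r}$ is tight. By (E2), \eqref{eq:M}, Lusin's theorem and (C1), the gradient of $H+\eta_x\cdot M(x,p)\eta_p(p')$ is $o(r)$ in mean on $B(x,r)$, in probability. The Poincar\'e inequality gives, in probability,
\begin{multline*}
c(x',p')-c(x'',p')-c(x',p'')+c(x'',p'')\\
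=-\big(\eta_x(x')-\eta_x(x'')\big)\cdot M(x,p)\big(\eta_p(p')-\eta_p(p'')\big)+o(r^2).
\end{multline*}
By time reversal the same holds with $M(p,x)^T$ in place of $M(x,p)$. So the two matrices agree, by (C3). The second identity in \eqref{eq:trace} is now the time reversal of the first.
\end{proof}

\section{Noisy geodesics and Theorem \ref{thm:jacobi}}

\subsection{Diffusion towards a point of the geodesic}
Fix $0<s<t<1$, and a large ball $O$ containing the unit neighbourhood of all geodesics from $V_0$ to $V_1$. Let $\mathbf P$ be the law obtained by sampling $\gamma$ and then $Z$ with law $\mathbb P_{\gamma_s}$. Let $\Omega$ be the event that $Z$ stays in $O$. All processes below are stopped when $Z$ leaves $O$.

For $\sigma\in(t,1)$ put
\[
u^\sigma(\tau,x):=\frac{c(x,\gamma_\sigma)}{\sigma-\tau},\qquad
\mathrm d\sA^\sigma:=\frac{\mathrm dA^{\Delta c(\cdot,\gamma_\sigma)}}{\sigma-\tau}\le C\ud\tau .
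\]
We have $\partial_\tau u^\sigma=\frac12|\nabla u^\sigma|^2$. Since the law of $(\gamma_s,\gamma_\sigma)$ is absolutely continuous, (B1) applies. It shows that the exponential martingale of $-r^{-1}\int\nabla u^\sigma\cdot\mathrm dW$ is
\[
\mathcal D^\sigma_\tau=\mathcal N^\sigma_\tau\exp\big(\tfrac12\sA^\sigma_\tau\big),\qquad
\mathcal N_\tau^\sigma:=\exp\big(-r^{-2}[u^\sigma(\tau,Z_\tau)-u^\sigma(s,Z_s)]\big).
\]
Let $\bQ^\sigma:=\mathcal D_t^\sigma\,\mathbf P$. By Girsanov's theorem, under $\bQ^\sigma$ the process $W^\sigma:=W+r^{-1}\int\nabla u^\sigma\ud\tau$ is a Brownian motion independent of $\gamma$.

\begin{lemma}\label{lem:noise}
Let $t<\alpha\le\sigma<1$ and $r\to0$.
\begin{itemize}
\item[(i)] Under $\bQ^\sigma$, the variable $r^{-2}\sup_\tau e^p(\tau,Z_\tau)$ is tight, $\bQ^\sigma(\Omega)\to1$, and $Z$ is admissible.
\item[(ii)] Under $\bQ^\sigma$, $\sA^\sigma_\tau\to\int_s^\tau\Lambda(\cdot,\sigma)$ uniformly in probability.
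\item[(iii)] $\bQ^\alpha(A\cap\Omega)\le C\,\bQ^\sigma(A)^{1/2}$ for every event $A$. Hence convergence in $\bQ^\sigma$-probability implies convergence in $\bQ^\alpha$-probability.
\end{itemize}
\end{lemma}
\begin{proof}
By (B1) and \eqref{eq:lap}, under $\bQ^\sigma$ the drift of $e^p(\tau,Z_\tau)$ is at most $(-\frac12|\nabla e^p|^2+Cr^2)\ud\tau$. This process is non-negative and starts at zero, so its supremum exceeds $Lr^2$ with probability at most $C/L$. Since $X$ is proper and the geodesic from $\gamma_0$ to $p$ is a.s.\ unique, $Z\to\gamma$ uniformly in probability.

Now freeze $p$, let the starting point vary, and fix $\tau$. The time reversal $\hat u$ of $u^\sigma$ on $[s,\tau]$ solves $\partial_\tau\hat u=-\frac12|\nabla\hat u|^2$. So time reversal turns $\mathcal D^\sigma_\tau\exp(-\sA^\sigma_\tau)$ into the exponential martingale of $r^{-1}\int\nabla\hat u\cdot\mathrm dW$. By (B2), for $g\ge0$,
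\begin{equation}\label{eq:rev}
\int\mathcal D^\sigma_\tau\exp(-\sA_\tau^\sigma)\,g(Z_\tau)\,\1\{Z([s,\tau])\subset O\}\ud\mathbb P_\mm\le\int_Og\ud\mm .
\end{equation}
As $\sA^\sigma\le C$ and $\varrho_{s,\sigma}\le C$, this gives the density bound and completes the proof of (i). In (ii), the contribution of $a$ converges by \eqref{eq:lusin} and the density bound. The contribution of $\nu_p$ tends to zero by (B3) and \eqref{eq:K}.

For (iii), put
\[
E_{\alpha,\sigma}(\tau):=r^{-2}\ex_{\tau,\alpha,\sigma}(Z_\tau,\gamma_\alpha,\gamma_\sigma)\ge0 .
\]
Then $\mathcal N^\alpha=\mathcal N^\sigma\exp(-E_{\alpha,\sigma})$. Therefore, on $\Omega$,
\[
\mathcal D_t^\alpha\le C\mathcal N_t^\sigma=C\,(\mathcal D_t^\sigma)^{1/2}\big(\mathcal D_t^\sigma\exp(-\sA_t^\sigma)\big)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality and \eqref{eq:rev}.
\end{proof}

We now compare the following two processes with values in $T_{\gamma_\sigma}X$:
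\[
\xi_\sigma(\tau):=\frac1r\Big(\frac{\omega(\gamma_\sigma,Z_\tau)}{\sigma-\tau}+\dot\gamma_\sigma\Big),\qquad
\Xi_\sigma(\tau):=\int_s^\tau M(\cdot,\sigma)^T\ud W^\sigma .
\]
The first measures how the direction from $\gamma_\sigma$ to $Z_\tau$ deviates from the direction to $\gamma_\tau$. Differentiating the excess in $\sigma$ gives
\begin{equation}\label{eq:Exi}
E_{\alpha,\beta}(\tau)=\frac12\int_\alpha^\beta|\xi_\sigma(\tau)|^2\ud\sigma .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $H_\tau:=H(Z_\tau)/(\sigma-\tau)$. In $\bQ^\sigma$-probability, uniformly in $\tau$,
\begin{equation}\label{eq:Hexp}
r^{-2}(H_\tau-H_s)+\Xi_\sigma(\tau)\cdot\bar\eta-\frac12\int_s^\tau|M(\cdot,\sigma)\bar\eta|^2\to0 .
\end{equation}
Moreover, for a.e.\ $\sigma$ and every $\tau$, $\xi_\sigma(\tau)-\Xi_\sigma(\tau)\to0$ in $\bQ^\sigma$-probability.
\end{lemma}
\begin{proof}
Put $\zeta:=\nabla H(Z_\tau)/(r(\sigma-\tau))$. By (B1),
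\[
r^{-2}\ud H_\tau=\zeta\cdot\mathrm dW^\sigma+\tfrac12|\zeta|^2\ud\tau+\frac{\mathrm dA^{\Delta H}}{2(\sigma-\tau)} .
\]
The total variation of the last term tends to zero by (B3) and \eqref{eq:dH}. So Lemma \ref{lem:L2} gives \eqref{eq:Hexp} up to the first time $T$ at which $e^p$ or $e^{p'}$ reaches $Lr^2$ along $Z$. But
\[
e^{p'}(\tau,Z_\tau)=e^p(\tau,Z_\tau)+e^{p'}(s,\gamma_s)+(H_\tau-H_s).
\]
Up to time $T$, the right-hand side is at most $r^2$ times the sum of $o(1)$ and a tight variable that does not depend on $L$. Hence $\limsup_r\bQ^\sigma(T\le t)\to0$ as $L\to\infty$. This proves \eqref{eq:Hexp}.

For the second claim we may take $\tau=t$. Let
\[
\Theta(q):=\frac{c(Z_t,q)}{\sigma-t}-\frac{c(Z_s,q)}{\sigma-s}=e^q(t,Z_t)-e^q(s,\gamma_s)+{\rm const}.
\]
Then $\nabla\Theta(p)=-r\xi_\sigma(t)$ and $\Theta(p')-\Theta(p)=H_t-H_s$. As functions of $q$, both excesses have Laplacian at most $\mu:=C(\mm+|\Delta c(\gamma_0,\cdot)|)$, and $\mathcal I_r\mu(p)$ is a.s.\ bounded as $r\to0$. So $[\Theta]_{p,r}$ is tight by (E1) and Lemma \ref{lem:noise}(i), and Lemma \ref{lem:blow} applies to $\Theta$. It identifies $\nabla\Theta$ at most points near $p$. We must show that $p$ itself is not exceptional.

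Fix $\delta>0$, and choose $\rho<1/2$ with $3\rho\int_s^t|M(\cdot,\sigma)|^2<\delta/2$ a.s. Given $L$ and a small $\epsilon$, call a triple $(Z_s,Z_t,p)$ \emph{bad} if there is a vector $v$ with $|\nabla\Theta(p)/r+v|>3\delta$, while
\begin{equation}\label{eq:good}
|\nabla\Theta/r+v|<\delta\quad\text{and}\quad|\Theta-\Theta(p)|\le Lr^2
\end{equation}
hold on $B(p,2\rho r)$ outside a set of relative measure $\epsilon$. Taking $v=\Xi_\sigma(t)$, which is tight, we see that it suffices to prove $\bQ^\sigma(\Omega\cap\{\text{bad}\})\le C_L\,\epsilon$.

On $\Omega$, the law of the triple is at most $C$ times the measure
\[
\lambda:=\exp(-\Theta(p)/r^2)\;(Z_s,Z_t)_\#(\1_\Omega\mathbb P_\mm)\otimes\mm|_O(\mathrm dp).
\]
The mass of $\lambda$ is bounded, by \eqref{eq:rev} and the Cauchy--Schwarz inequality. Fix $(Z_s,Z_t)$, and let $p_1,p_2$ be bad, with vectors $v_1,v_2$ and $d(p_1,p_2)\le\rho r$. If $\epsilon$ is small, some point satisfies \eqref{eq:good} for both. So $|v_1-v_2|<2\delta$ and $|\Theta(p_1)-\Theta(p_2)|\le2Lr^2$. It follows that $p_2$ lies in the exceptional set of $p_1$. Hence
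\[
\int_{B(p_1,\rho r)\cap\{\text{bad}\}}\exp(-\Theta/r^2)\ud\mm\le2\epsilon\exp(3L)\int_{B(p_1,2\rho r)}\exp(-\Theta/r^2)\ud\mm .
\]
Sum over a maximal $\rho r$-separated set of bad points in the support of $\gamma_\sigma$, and integrate in $(Z_s,Z_t)$.
\end{proof}

\subsection{The linearized equation}
Fix $0<s<t<\alpha<\beta<1$. On the rectangle $[s,t]\times[\alpha,\beta]$, consider the system
\begin{equation}\label{eq:sys}
\partial_\tau y=M(\tau,\sigma)^Tw,\qquad\partial_\sigma w=-M(\tau,\sigma)\,y
\end{equation}
for $\R^{\bar n}$-valued functions $y,w$ of $(\tau,\sigma)$. Prescribe $w\in L^2$ for one value of $\sigma$, and $y\in L^2$ for one value of $\tau$. Then \eqref{eq:sys} is a linear ordinary differential equation for $\tau\mapsto y(\tau,\cdot)\in L^2(\alpha,\beta)$. Its coefficient is bounded by \eqref{eq:trace}, so it has a unique solution. Any two solutions satisfy
\begin{equation}\label{eq:cons}
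\int_\alpha^\beta\big[y\cdot y'\big]_{\tau=s}^{\tau=t}\ud\sigma+\int_s^t\big[w\cdot w'\big]_{\sigma=\alpha}^{\sigma=\beta}\ud\tau=0,
\end{equation}
and likewise on subrectangles. The \emph{reachable space} $\cR(t,\alpha)$ is the closure in $L^2(\alpha,\beta)$ of the set of all $y(t,\cdot)$, where $(y,w)$ is a solution with $y(s,\cdot)=0$.

Under $\bQ^\alpha$, let $Y$ be the $L^2(\alpha,\beta)$-valued solution of
\begin{equation}\label{eq:Y}
\mathrm dY_\sigma=M(\tau,\sigma)^T\Big(\mathrm dW^\alpha-\int_\alpha^\sigma M(\tau,\sigma')Y_{\sigma'}\ud\sigma'\ud\tau\Big),\qquad Y(s)=0 .
\end{equation}
This is \eqref{eq:sys} with white noise as $w(\cdot,\alpha)$. The law of $(\gamma,Y)$ does not depend on $r$. Given $\gamma$, the variable $Y(t)$ is a centred Gaussian with support $\cR(t,\alpha)$.

\begin{lemma}\label{lem:Y}
Let $\tau\in[s,t]$ and $\sigma\in[\alpha,\beta]$. In $\bQ^\alpha$-probability, $E_{\alpha,\sigma}(\tau)-\frac12\int_\alpha^\sigma|Y(\tau)|^2\to0$. Moreover $\Xi(\tau)-Y(\tau)\to0$ in measure with respect to $\mathrm d\sigma\otimes\bQ^\alpha$.
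\end{lemma}
\begin{proof}
Let $\alpha\le\alpha'\le\sigma\le\beta$ and $b_{\alpha',\sigma}:=r^{-1}\nabla(u^{\alpha'}-u^\sigma)(\tau,Z_\tau)$. Then $\mathrm dW^\sigma=\mathrm dW^{\alpha'}-b_{\alpha',\sigma}\ud\tau$, and by (B1)
\begin{equation}\label{eq:dE}
\mathrm dE_{\alpha',\sigma}=b_{\alpha',\sigma}\cdot\mathrm dW^{\alpha'}-\tfrac12|b_{\alpha',\sigma}|^2\ud\tau+\tfrac12\ud(\sA^{\alpha'}-\sA^\sigma).
\end{equation}
Stop $\Xi_\sigma$ and $E_{\alpha',\sigma}$, and set $b_{\alpha',\sigma}=0$, once $Z$ leaves $O$ or $|\sA^\sigma-\int\Lambda(\cdot,\sigma)|$ reaches $1$. By Lemma \ref{lem:noise}, for each $\sigma$ this happens with $\bQ^{\alpha'}$-probability tending to zero. Since $E_{\alpha',\sigma}\ge0$, equation \eqref{eq:dE} gives $\int|b|^2\le2\int b\cdot\mathrm dW^{\alpha'}+C$. Using also \eqref{eq:trace}, we get under $\bQ^{\alpha'}$, uniformly in $\alpha',\sigma,r$,
\begin{equation}\label{eq:mom}
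\bE\Big(\int_s^t|b_{\alpha',\sigma}|^2\Big)^2+\bE\sup_\tau|\Xi_\sigma(\tau)|^4\le C .
\end{equation}

\emph{Step 1: $\mathcal Z_\sigma(\tau):=E_{\alpha,\sigma}(\tau)-\frac12\int_\alpha^\sigma|\Xi(\tau)|^2$ tends to zero.}
Let $[\alpha',\beta']\subset[\alpha,\sigma]$ have length $h$, and take expectations under $\bQ^{\alpha'}$. By \eqref{eq:dE}, Lemma \ref{lem:noise}(ii), the reverse Fatou lemma and \eqref{eq:trace}, for $\sigma'\in[\alpha',\beta']$
\[
\bE\Big(2E_{\alpha',\sigma'}(\tau)+\int_s^\tau|b_{\alpha',\sigma'}|^2\Big)\le\bE\int_s^\tau\!\!\int_{\alpha'}^{\sigma'}|M|^2+o(1)\le Ch+o(1).
\]
The It\^o isometry then gives $\bE|\Xi_{\sigma'}(\tau)|^2\ge\bE\int_s^\tau|M(\cdot,\sigma')|^2-Ch^{1/2}-o(1)$. Consequently
\[
\mathcal Z':=E_{\alpha',\beta'}(\tau)-\frac12\int_{\alpha'}^{\beta'}|\Xi(\tau)|^2\qquad\text{satisfies}\qquad\bE\mathcal Z'\le Ch^{3/2}+o(1).
\]
The negative part of $\mathcal Z'$ tends to zero in mean, by \eqref{eq:Exi}, Lemma \ref{lem:lin} and \eqref{eq:mom}. So $\bE|\mathcal Z'|\le Ch^{3/2}+o(1)$. Also
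\[
\mathrm d\bQ^\alpha/\mathrm d\bQ^{\alpha'}\le\exp\big(\tfrac12(\sA^\alpha_t-\sA^{\alpha'}_t)\big)\le C
\]
with $\bQ^\alpha$-probability tending to one. Sum over a partition of $[\alpha,\sigma]$ into intervals of length $h$, and let $h\to0$.

\emph{Step 2: identification of $b$.}
We now work under $\bQ^\alpha$. Put $\hat b_\sigma:=\int_\alpha^\sigma M(\tau,\sigma')\Xi_{\sigma'}\ud\sigma'$. By \eqref{eq:dE}, \eqref{eq:mom} and It\^o's formula, $\mathcal Z_\sigma$ is a semimartingale. Its quadratic variation and the total variation of its drift are tight, and
\[
\langle\mathcal Z_\sigma,W^\alpha\rangle_\tau=\int_s^\tau(b_{\alpha,\sigma}-\hat b_\sigma)+o(1).
\]
By this tightness, the covariation is approximated in probability, uniformly in $r$, by the sum of products of increments over a fine partition. For a fixed partition that sum tends to zero by Step 1. So $\int_s^\tau(b_{\alpha,\sigma}-\hat b_\sigma)\to0$ for every $\tau$. Both $b_{\alpha,\sigma}$ and $\hat b_\sigma$ have tight $L^2$-norms. Approximating $M(\cdot,\sigma)$ in $L^2$ by step functions, we conclude that
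\[
\Xi_\sigma(\tau)-\int_s^\tau M(\cdot,\sigma)^T\big(\mathrm dW^\alpha-\hat b_\sigma\ud\tau'\big)\to0
\]
in probability. By \eqref{eq:mom} this also holds in $L^2(\mathrm d\sigma\otimes\bQ^\alpha)$. Comparing with \eqref{eq:Y} and using Gronwall's lemma, we get $\Xi(\tau)-Y(\tau)\to0$ in the same space. Together with Step 1 this proves the lemma.
\end{proof}

The triangle inequality in $X$ now restricts the reachable space.

\begin{proposition}\label{prop:reach}
Almost surely, every $y\in\cR(t,\alpha)$ satisfies, for a.e.\ $\sigma\in(\alpha,\beta)$,
\begin{align}
|y(\sigma)|^2&\le\int_t^\alpha|M(\tau,\sigma)|^2\ud\tau\;\int_\alpha^\sigma|y|^2,\label{eq:r1}\\
|y(\sigma)|^2&\le C(\sigma)\int_\sigma^\beta|y|^2,\label{eq:r2}
\end{align}
where $C(\sigma)$ is locally bounded on $[\alpha,\beta)$.
\end{proposition}
\begin{proof}
The conditions are closed in $L^2$, so it suffices to verify them for $y=Y(t)$. Fix $\sigma$. With $p=\gamma_\sigma$ and $p'$ as before, we have
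\begin{align*}
0\le\ex_{t,\alpha,\sigma}(Z_t,\gamma_\alpha,p')&=r^2E_{\alpha,\sigma}(t)-(H_t-H_s)+\ex_{s,\alpha,\sigma}(\gamma_s,\gamma_\alpha,p'),\\
0\le\ex_{t,\sigma,\beta}(Z_t,p',\gamma_\beta)&=r^2E_{\sigma,\beta}(t)+(H_t-H_s)+\ex_{s,\sigma,\beta}(\gamma_s,p',\gamma_\beta).
\end{align*}
Insert \eqref{eq:quad} and \eqref{eq:Hexp} in the first line. They hold under $\bQ^\alpha$ by Lemma \ref{lem:noise}(iii). If $z\in T_pX$ is rational and $R$ is large, then by (C3) $\bar\eta$ is as close to $z$ as we wish on a definite fraction of $B(p,Rr)$. By Lemma \ref{lem:Y}, a.s.\ for a.e.\ $\sigma$,
\[
0\le\frac12\int_\alpha^\sigma|y|^2+y(\sigma)\cdot z+\frac12\int_t^\alpha|M(\tau,\sigma)z|^2\ud\tau .
\]
Optimizing in $z$ gives \eqref{eq:r1}.

In the second line, use the ball given by (C3) with $\rho=|z|/4$. By (E1), the last term is at most $C|z|^2r^2$ on half of that ball. In the same way as before we obtain
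\[
y(\sigma)\cdot z-\tfrac12|y(\sigma)||z|\le\frac12\int_\sigma^\beta|y|^2+C|z|^2 .
\]
Letting $z$ tend to a small multiple of $y(\sigma)$ gives \eqref{eq:r2}.
\end{proof}

\subsection{The determinant formula}
The rest of the argument is deterministic.

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
Fix $\gamma$ for which Propositions \ref{prop:trace} and \ref{prop:reach} and their time reversals hold for all rational rectangles. Choose rationals $0<s_0<\beta<1$ with $I\subset(s_0,\beta)$, and define $\cR(t,\alpha)$ with initial time $s_0$. In Steps 1--3 the times $t,\alpha,\alpha'$ are rational, with $s_0<t<\alpha<\alpha'<\beta$.

\emph{Step 1: $D:=\dim\cR(t,\alpha)\in[0,\infty]$ does not depend on $t$ or $\alpha$.}
We may prescribe $w$ at $\sigma=\beta$. So restriction to $[\alpha',\beta]$ maps $\cR(t,\alpha)$ onto a dense subspace of $\cR(t,\alpha')$. It is injective by \eqref{eq:r2} and Gronwall's lemma. Hence the dimension does not depend on $\alpha$.

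Since $M(\sigma,\tau)=M(\tau,\sigma)^T$, the reversed geodesic has the same system \eqref{eq:sys}, with the roles of $y$ and $w$ exchanged. Its reachable space is the closure in $L^2(s_0,t)$ of $\{w(\cdot,\alpha):w(\cdot,\beta)=0\}$. By what we just proved, the dimension of that space does not depend on $t$. For solutions with $w(\cdot,\beta)=0$, identity \eqref{eq:cons} shows that the map $y(t,\cdot)\mapsto w(\cdot,\alpha)$ has kernel $\cR(t,\alpha)^\perp$. So the two reachable spaces have the same dimension.

\emph{Step 2: a reproducing formula.}
Consider the solutions on $[s_0,\alpha)\times[\alpha,\beta]$ with $w(\cdot,\alpha)=0$. Let $\cE^\alpha$ be the space of the corresponding fields
\[
\phi(\tau):=-w(\tau,\beta)=\int_\alpha^\beta M(\tau,\sigma)y(\tau,\sigma)\ud\sigma\ \in T_{\gamma_\tau}X .
\]
They are locally bounded on $[s_0,\alpha)$. By \eqref{eq:cons}, $\phi$ vanishes on $(s_0,t)$ if and only if $y(t,\cdot)\perp\cR(t,\alpha)$. Also, a solution for $\alpha'$ extends by zero to a solution for $\alpha$. Thus
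\begin{equation}\label{eq:dim}
\dim\cE^\alpha|_{(s_0,t)}=D,\qquad\cE^{\alpha'}|_{(s_0,\alpha)}\subset\cE^\alpha .
\end{equation}
Let $\tau<\alpha$ be a Lebesgue point of $\tau\mapsto M(\tau,\cdot)\in L^2(\alpha,\beta)$, and let $v\in T_{\gamma_\tau}X$. Take the solution $(y',w')$ with $w'(\cdot,\alpha)=0$ and $y'(\tau,\cdot)=M(\tau,\cdot)^Tv$, and let $\psi_v\in\cE^\alpha$ be its field. By \eqref{eq:cons}, for $\tau<t<\alpha$,
\begin{equation}\label{eq:en}
\|y'(t,\cdot)\|^2+\int_\tau^t|\psi_v|^2=\int_\alpha^\beta|M(\tau,\sigma)^Tv|^2\ud\sigma=v\cdot\psi_v(\tau).
\end{equation}
We have $y'(t,\cdot)\in\cR(t,\alpha)$, because it is the limit as $h\to0$ of the states reached with $w(\cdot,\alpha)=h^{-1}v\1_{[\tau-h,\tau]}$. By \eqref{eq:r1}, \eqref{eq:en} and \eqref{eq:trace},
\[
\int_{\alpha'}^\beta|y'(t,\cdot)|^2\le v\cdot\psi_v(\tau)\int_t^\alpha\!\!\int_{\alpha'}^\beta|M|^2\to0\qquad\text{as }t\uparrow\alpha .
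\]
The solution that defines a field $\phi\in\cE^{\alpha'}$ is supported in $\{\sigma\ge\alpha'\}$. Pair it with $(y',w')$ on $[\tau,t]\times[\alpha,\beta]$ using \eqref{eq:cons}, and let $t\uparrow\alpha$. We obtain
\begin{equation}\label{eq:RP}
v\cdot\phi(\tau)=\int_\tau^\alpha\psi_v\cdot\phi\qquad\text{for all }\phi\in\cE^{\alpha'} .
\end{equation}

\emph{Step 3: finite dimensionality.}
By \eqref{eq:en}, \eqref{eq:RP}, Bessel's inequality and \eqref{eq:trace}, fields $\phi_i\in\cE^{\alpha'}$ that are orthonormal in $L^2(\tau,\alpha)$ satisfy
\begin{equation}\label{eq:bessel}
\sum_i|\phi_i(\tau)|^2\le\int_\alpha^\beta|M(\tau,\cdot)|^2=\Lambda(\tau,\alpha)-\Lambda(\tau,\beta)\le\frac N{\alpha-\tau}+C .
\end{equation}
By Gronwall's lemma, a field that vanishes on some interval $(\tau,\alpha)$ therefore vanishes on $(s_0,\alpha)$. Take $k$ fields in $\cE^{\alpha'}$ that are independent on $(s_0,\alpha)$, and let $S(\tau,\alpha)$ be their Gram matrix in $L^2(\tau,\alpha)$. After orthonormalization, the left-hand side of \eqref{eq:bessel} is $-\partial_\tau\log\det S(\tau,\alpha)$. So $\det S(\tau,\alpha)\ge C^{-1}(\alpha-\tau)^N$. The fields are bounded near $\alpha$, which gives $\det S(\tau,\alpha)\le C(\alpha-\tau)^k$. Hence $k\le N$, and so $D\le N$.

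By \eqref{eq:dim}, all the spaces $\cE^\alpha$ are now restrictions of one $D$-dimensional space $\cE$ of fields on $(s_0,\beta)$. In particular \eqref{eq:RP} says that $\psi_v$, which belongs to this space, represents the functional $\phi\mapsto v\cdot\phi(\tau)$ on it. By \eqref{eq:en}, the first inequality in \eqref{eq:bessel} is thus an equality for a full orthonormal basis. For a basis $\phi_1,\dots,\phi_D$ of $\cE$ and a.e.\ $\tau<\alpha$ we get
\begin{equation}\label{eq:fin}
-\partial_\tau\log\det S(\tau,\alpha)=\Lambda(\tau,\alpha)-\Lambda(\tau,\beta).
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{eq:dJ} and \eqref{eq:fin}, $\partial_s(\log J-\log\det S)(s,t)=-\Lambda(s,\beta)$ for rational $t$, and by continuity for all $t$. The right-hand side does not depend on $t$, and $\log J-\log\det S$ is locally Lipschitz. This gives \eqref{eq:main}. The inequalities \eqref{eq:chr} follow from \eqref{eq:main}, \eqref{eq:dJ} and the upper bound on $\Lambda$.

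By \eqref{eq:long}, the system \eqref{eq:sys} splits into parts parallel and orthogonal to $\dot\gamma$, and so does $\cE$. The parallel part contains $\phi_1(\tau):=\dot\gamma_\tau/(\beta-\tau)$, which comes from a multiple of $y=\frac{\alpha-\tau}{\sigma-\tau}\dot\gamma_\sigma$. For a unit vector $v$ parallel to $\dot\gamma_\tau$,
\[
\frac{|\phi_1(\tau)|^2}{\int_\tau^\alpha|\phi_1|^2}=\frac1{\alpha-\tau}-\frac1{\beta-\tau}=\int_\alpha^\beta|M(\tau,\sigma)^Tv|^2\ud\sigma .
\]
So $\phi_1$ alone gives equality in Bessel's inequality for $\psi_v$, and it spans the parallel part.
\end{proof}

\section{Jacobi determinants and rectifiability}

In this section we prove Corollary \ref{cor:rect}. We use two results on a Cheeger chart $(U,\varphi)$ of dimension $n$. First, $\varphi_\#(\mm|_U)\ll\mathcal L^n$ \cite{DMR}. Since $\varphi$ is locally Lipschitz, it follows that
\begin{equation}\label{eq:upper}
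\limsup_{h\to0}h^{-n}\mm(B(x,h))<\infty\qquad\text{for a.e.\ }x\in U .
\end{equation}
Second, if the lower $n$-density of $\mm$ is also positive a.e.\ on $U$, then $U$ is $n$-rectifiable \cite[Theorem 1.2]{BL}.

\begin{proposition}\label{prop:rank}
Let $\gamma,I,D,G$ be as in Theorem \ref{thm:jacobi}, and let $N<5$. Suppose that $N\le4$, or that $n(\gamma_t)\le2$ for a set of $t\in I$ of positive measure. Then $G(t)$ is invertible for a.e.\ $t\in I$.
\end{proposition}
\begin{proof}
The matrix $G$ is block diagonal, with blocks $|\phi_1|^2$ and $G':=(\phi_i\cdot\phi_j)_{i,j\ge2}$. The first block contributes $\frac1{t-s}+O(1)$ to each trace in \eqref{eq:chr}. So $G'$ satisfies \eqref{eq:chr} with $N-1$ in place of $N$. Passing to a subfamily of the fields can only decrease the traces. Hence on short intervals Theorem \ref{thm:weight} applies to any one or two of $\phi_2,\dots,\phi_D$. It gives
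\[
\operatorname{rank}G'(t)\ge\min(D-1,2)\qquad\text{for a.e.\ }t .
\]
This proves the claim if $D\le3$. Since $\operatorname{rank}G'(t)\le n(\gamma_t)-1$, the second hypothesis forces $D\le3$. The only case left is $N=D=4$. There \eqref{eq:chr} gives $\det S(s,t)\ge C^{-1}(t-s)^4$, so $G$ is invertible at its Lebesgue points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rect}]
Put $U:=X$ in case (a) and $U:=\{n\le2\}$ in case (b). The laws of the $\gamma_t$ are at most $C\mm$. So for every Borel set $A$, $\1_A(\gamma_t)$ tends in probability to $\1_A(\gamma_0)$ as $t\to0$, and to $\1_A(\gamma_1)$ as $t\to1$. In particular, almost every geodesic that starts in $U$ spends positive time in $U$. Proposition \ref{prop:rank} applies to it for all large $I$. By \eqref{eq:main}, for a.e.\ $t\in I$,
\begin{equation}\label{eq:Jlow}
D\le n(\gamma_t)\qquad\text{and}\qquad\liminf_{h\to0}h^{-D}J(t,t+h)>0 .
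\end{equation}

Fix $t$ and integers $k,j$. Let $A$ be the event that $J(t,t+h)\ge h^k/j$ for all $h<1/j$. On $A$ we have $\varrho_{t,t+h}(\gamma_t,\gamma_{t+h})\le Cjh^{-k}$. Let $\varrho_t$ be the density of $\gamma_t$. Then, for a.e.\ $x$ and all rational $h<1/j$,
\[
\varrho_t(x)\operatorname{Prob}(A\mid\gamma_t=x)\le Cjh^{-k}\,\mm(B(x,Ch)).
\]
So, almost surely on $A$, the measure $\mm$ has positive lower $k$-density at $\gamma_t$. Together with \eqref{eq:upper} and \eqref{eq:Jlow}, this shows that $D=n(\gamma_t)$ for a.e.\ $t\in I$.

Let $X_k$ be the set of points $x$ with $n(x)=k$ and positive lower $k$-density. We have shown that almost every geodesic starting in $U$ lies in a single $X_k$ at almost all times. By the first paragraph, both of its endpoints lie in that $X_k$. As this holds for a.e.\ pair in $U\times X$, one of the sets $X_k$ has full measure. It is $k$-rectifiable by \cite{BL}.
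\end{proof}

\begin{remark}\label{rmk:open}
For $4<N<5$, the proof leaves open only the possibility that $D=4$ and $G'$ has rank two on a set of positive measure. To exclude it in the same way, one would need Theorem \ref{thm:weight} for three fields. We do not know whether that statement is true.
\end{remark}

\appendix

\section{A sharp inequality for matrix weights}

Let $\phi_1,\dots,\phi_k$ be bounded measurable maps from an interval $I$ to a Euclidean space. Put $G:=(\phi_i\cdot\phi_j)$ and $S(I'):=\int_{I'}G$.

\begin{theorem}\label{thm:weight}
Let $k\le2$ and $L<4$, and assume that $S(I')$ is invertible for every subinterval $I'$. Suppose that for a.e.\ $x$, and for every subinterval $I'$ having $x$ as an endpoint,
\begin{equation}\label{eq:A}
\tr\big(S(I')^{-1}G(x)\big)\le L/|I'| .
\end{equation}
Then $G$ is invertible almost everywhere.
\end{theorem}

The scalar functions $\phi_1=1$ and $\phi_2=x$ satisfy \eqref{eq:A} with $L=4$, so the constant is sharp. For scalar functions, the trace in \eqref{eq:A} is governed by a Cauchy--Schwarz quotient. Rizzi and Zhang \cite{RZ} use the degeneration of such a quotient to construct smooth structures without the measure contraction property.

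\begin{proof}
We may assume $L\ge3$. From \eqref{eq:A} we get $|I'|G(x)\le LS(I')$ when $x$ is an endpoint of $I'$. By addition, the same holds for a.e.\ $x\in I'$. So the zero set of $G$ has no density points, and $G\ne0$ a.e. This settles the case $k=1$.

Let $k=2$, and suppose that $G$ has rank one on a set of positive measure. Take a density point of this set that is a Lebesgue point of $G$. Rescale a short interval around it to $[0,1]$, and change basis so that $\phi_1,\phi_2$ are orthonormal in $L^2(0,1)$. Then $|\phi_i|^2\le L$. Given $\epsilon>0$, we can do this so that there is a compact set $\Sigma\subset[0,1]$ of measure at least $1-\epsilon$ with the following properties. On $\Sigma$, inequality \eqref{eq:A} holds, $\big||\phi_1|^2-1\big|\le\epsilon$, and $\phi_2=g\phi_1$ with $g$ continuous.

For an interval $I'$ and $\lambda\in\R$ put
\[
m_0:=\int_{I'}|\phi_1|^2,\qquad m_1(\lambda):=\int_{I'}\phi_1\cdot(\phi_2-\lambda\phi_1),\qquad m_2(\lambda):=\int_{I'}|\phi_2-\lambda\phi_1|^2 .
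\]
Suppose that $I'$ has an endpoint $x\in\Sigma$. Writing \eqref{eq:A} in the basis $\phi_1,\ \phi_2-g(x)\phi_1$ gives, for $\lambda=g(x)$,
\begin{equation}\label{eq:cone}
\big(m_1(\lambda)_+\big)^2\le\big(m_0-(1-\epsilon)|I'|/L\big)\,m_2(\lambda).
\end{equation}
Now $m_1$ is decreasing in $\lambda$, and $m_2-m_1^2/m_0$ is constant. So \eqref{eq:cone} holds for all $\lambda\ge g(x)$. If $\lambda\ge\min_\Sigma g$, every component of $[0,1]\setminus(\Sigma\cap\{g\le\lambda\})$ has an endpoint $x\in\Sigma$ with $g(x)\le\lambda$. By the Cauchy--Schwarz inequality, \eqref{eq:cone} then holds with $I'$ replaced by the union of these components.

Let $\epsilon\to0$. Along a subsequence, $g_\#(\mathcal L^1|_\Sigma)$ converges weakly to a probability measure $\nu$ with mean $0$ and variance $1$, while $\min_\Sigma g\to-A$ and $\max_\Sigma g\to B$. Here $A,B>0$, and $\nu$ is supported in $[-A,B]$. Put $\theta:=1-1/L$. For a.e.\ $\lambda\in(-A,B)$ we obtain
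\begin{equation}\label{eq:tail}
\Big(\int(x-\lambda)_+\ud\nu\Big)^2\le\theta\,\nu\big((\lambda,\infty)\big)\int(x-\lambda)_+^2\ud\nu .
\end{equation}
Letting $\lambda\downarrow-A$ gives $A^2\le\theta(1+A^2)$, that is, $A^2\le L-1$.

For $F(\lambda):=\int(x-\lambda)_+^2\ud\nu$, inequality \eqref{eq:tail} reads $(F')^2\le2\theta FF''$. So $F^\kappa$ is convex on $[-A,B]$, where
\[
\kappa:=1-\frac1{2\theta}=\frac{L-2}{2(L-1)} .
\]
We have $F(B)=0$, $F(-A)=1+A^2$ and $F'(-A)=-2A$. The tangent line of $F^\kappa$ at $-A$ therefore gives $1+A^2\le2\kappa A(A+B)$. Replacing $\phi_2$ by $-\phi_2$ gives the same two inequalities with $A$ and $B$ exchanged. Adding, we get
\[
2+A^2+B^2\le2\kappa(A+B)^2\le4\kappa(A^2+B^2).
\]
Hence $2\le(4\kappa-1)\cdot2(L-1)=2(L-3)$, which contradicts $L<4$.
\end{proof}

\end{document}
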